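\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\allocs}{\mathbf{S}}
\newcommand{\highprices}{\mathbf{\hat{p}}}
\newcommand{\lowprices}{\mathbf{\check{p}}}

\begin{document}

\title{A Short Proof for Two-Price Equilibrium with Identical Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feldman, Shabtai and Wolfenfeld proved that subadditive buyers of identical items always have a two-price equilibrium with discrepancy at most $6$, and hence with at least $1/7$ of the optimal welfare.
We give a short, self-contained proof with better constants.
All buyers but one are merged, and the items are split between the two resulting buyers so that each gets at least about a third.
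One telescoping sum shows that some such split is supported by a small price.
This yields discrepancy $4$ and $1/4$ of the optimal welfare. More careful rounding yields $3$ and $1/3$.
\end{abstract}

\section{Introduction}

A market consists of $m$ indivisible items and $n$ buyers, where buyer $i$ has a monotone valuation $v_i$ over bundles, with $v_i(\emptyset)=0$.
An allocation $\allocs=(S_1,\ldots,S_n)$ divides all the items among the buyers.
Its social welfare is $SW(\allocs)=\sum_i v_i(S_i)$, and $OPT$ denotes the largest welfare of any allocation.

In a Walrasian equilibrium, each item has one price and each buyer holds a favorite bundle at these prices.
Such an equilibrium can fail to exist even for two subadditive buyers and identical items.

\textbf{Two-price equilibrium}.
Feldman, Shabtai and Wolfenfeld \cite{FSW22} proposed to let an item cost its owner less than it costs everyone else.
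They called the resulting notion \emph{two-price equilibrium} (2PE), and measured its quality by its \emph{discrepancy}, the total gap between the two prices divided by the welfare.
Their main result \cite[Theorem 8.1]{FSW22} is that, for subadditive buyers and identical items, there is a 2PE with discrepancy at most $6$ whose low prices are zero and whose high prices are constant on each bundle.
Its welfare is consequently at least $OPT/7$.

Their proof is the only earlier one we know of.
It decomposes each valuation into triangles along its submodular closure, and bounds the number of steep points by an induction that rearranges the triangles.
It then allocates whole triangles greedily, and divides the leftover items between two buyers by analyzing truncated valuations.

{\bf Question:} Can the theorem be proved directly from subadditivity, without this geometry?

\subsection{Our Results}

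We give such a proof, and it establishes a stronger statement.

\medskip
\noindent{\bf Main Theorem:} (see Theorem~\ref{thm:main})
For any number of subadditive buyers of identical items, there is a 2PE with zero low prices and one common high price, whose discrepancy is at most $4$ and whose welfare is at least $OPT/4$.
\medskip

The idea is that a free item saves $p$ to a buyer who is willing to buy more at price $p$, whereas $\ell$ free items are never worth more than $v(\ell)$ to a buyer with a subadditive valuation $v$.
Hence, among \emph{any} $\ell$ consecutive bundle sizes, at most $v(\ell)/p$ leave her willing to buy more.
Now take two buyers with valuations $f,g$, and consider $\ell\approx m/3$ consecutive splits that give each of them at least $\ell$ items.
By counting, one of these splits is supported by a price $p$ with $\ell p\le f(\ell)+g(\ell)$, and the right-hand side is at most the welfare.
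Larger markets reduce to this case by merging buyers.

A short supplement, which the main theorem does not need, improves the two bounds to $3$ and $OPT/3$ (see Theorem~\ref{thm:three}).

\paragraph{Open Problems:}
The best possible discrepancy bound lies between $1.3895$, the computer-assisted lower bound of \cite[Theorem 7.2]{FSW22}, and $3$.
Our argument does not address the question, raised in \cite{FSW22}, of a constant bound for non-identical items.

\subsection{Additional Related Work}

From \cite{FSW22} we take the max-forward-slope, its use as a high price, and the idea of counting bad splits between two buyers, which appears there most plainly for two identical buyers (Theorem 7.1).
Our Lemma~\ref{lem:count} is a local version of their Lemma 5.7, which counts steep points over the whole range $\{0,\ldots,m-1\}$.
Both lemmas are relatives of the one-sided Hardy--Littlewood maximal inequality, and our use of a running maximum is in the spirit of Riesz's rising sun lemma \cite{R32} and Garsia's proof of the maximal ergodic theorem \cite{G65}.
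Merging buyers is the standard OR operation on valuations, which Lehmann, Lehmann and Nisan \cite{LLN06} showed to preserve subadditivity (Lemma~\ref{lem:merge} below).
What we add is the local form of the count, and its application to the middle third of a merged market.
Everything we use is proved below.

\section{Preliminaries}

Since the items are identical, we write $v_i(t)$ for the value of $t$ items to buyer $i$.
Subadditivity means that $v_i(a+b)\le v_i(a)+v_i(b)$ whenever $a+b\le m$.
We set $v_i(t)=v_i(m)$ for $t>m$, and the inequality then holds for all $a,b\ge 0$.
Indeed, if $a+b>m$, write $m=a'+b'$ with $0\le a'\le a$ and $0\le b'\le b$, so that $v_i(a+b)=v_i(m)\le v_i(a')+v_i(b')\le v_i(a)+v_i(b)$.

From now on, a \emph{valuation} is a non-decreasing, eventually constant function $v$ on the non-negative integers with $v(0)=0$.
Being eventually constant ensures that all maxima below are attained.

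\begin{definition}[\textbf{2PE and discrepancy \cite{FSW22}}]
Let $\allocs$ be an allocation of all the items, and let $\hat p_j\ge\check p_j\ge 0$ be the high and low prices of item $j$.
Then $(\allocs,\highprices,\lowprices)$ is a \emph{2PE} if all buyers $i$ and bundles $T$ satisfy
\begin{equation}\label{eq:2pe}
v_i(|S_i|)-\sum_{j\in S_i\setminus T}\check p_j\;\ge\; v_i(|T|)-\sum_{j\in T\setminus S_i}\hat p_j .
\end{equation}
It has \emph{discrepancy} at most $D$ if $\sum_j(\hat p_j-\check p_j)\le D\cdot SW(\allocs)$.
\end{definition}

\section{Properties of Subadditive Valuations over Identical Items}

This section contains the two lemmas on which the proof rests.

\begin{definition}[\textbf{max-forward-slope \cite{FSW22}}]
For a valuation $v$ and an integer $t\ge0$, let
\[
\Delta_v(t)=\max_{d\ge1}\frac{v(t+d)-v(t)}{d}.
\]
\end{definition}

Thus $\Delta_v(t)$ is the lowest price per item at which a buyer holding $t$ items cannot gain by buying more.
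The first lemma says that this price cannot be high too often.

\begin{lemma}\label{lem:count}
Let $v$ be a subadditive valuation and let $p\ge0$.
If $N$ of the integers $t\in\{a,\ldots,a+\ell-1\}$ satisfy $\Delta_v(t)\ge p$, where $a,\ell\ge0$, then $Np\le v(\ell)$.
\end{lemma}

\begin{proof}
Let
\[
u(t)=\max_{d\ge0}\,\{v(t+d)-pd\}
\]
be the utility of a buyer who gets $t$ items for free and may buy more at price $p$.
The function $u$ is non-decreasing because $v$ is.
If $\Delta_v(t)\ge p$, then some $d\ge1$ does at least as well as $d=0$, so the maximum is attained at some $d\ge1$.
For this $d$,
\[
u(t+1)\;\ge\; v(t+d)-p(d-1)\;=\;u(t)+p .
\]
Summing the increments of $u$ over $t=a,\ldots,a+\ell-1$ gives $Np\le u(a+\ell)-u(a)$.
The last difference is at most $v(\ell)$, since $v(a+\ell+d)\le v(a+d)+v(\ell)$ for every $d\ge0$.
\end{proof}

The second lemma lets us treat several buyers as one.

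\begin{lemma}\label{lem:merge}
If $v_2,\ldots,v_n$ are subadditive valuations, then so is
\[
g(t)=\max\Big\{\sum_{i=2}^n v_i(t_i)\;:\;t_2,\ldots,t_n\in\mathbb{Z}_{\ge0},\ \ t_2+\cdots+t_n=t\Big\}.
\]
\end{lemma}

\begin{proof}
Clearly $g(0)=0$, and $g$ is non-decreasing and eventually constant.
Take a division of $a+b$ items that attains $g(a+b)$, and color any $a$ of the items red and the other $b$ blue.
If buyer $i$ holds $a_i$ red and $b_i$ blue items, then
$g(a+b)=\sum_i v_i(a_i+b_i)\le\sum_i v_i(a_i)+\sum_i v_i(b_i)\le g(a)+g(b)$.
\end{proof}

\section{Discrepancy in Markets with Subadditive Buyers}

We now prove the main theorem.

\begin{theorem}\label{thm:main}
For any subadditive valuations $v_1,\ldots,v_n$ over $m$ identical items, there is a 2PE $(\allocs,\highprices,\mathbf{0})$ in which all high prices are equal, the discrepancy is at most $4$, and $SW(\allocs)\ge OPT/4$.
\end{theorem}

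A lone buyer can be given all the items at price $0$, so assume that $n\ge2$.
Let $f=v_1$, and let $g$ be the merged valuation of buyers $2,\ldots,n$ from Lemma~\ref{lem:merge}.
The equilibrium is computed as follows.

\begin{alg}\label{alg:split}
The parameter is an integer $\ell\ge1$ with $2\ell-1\le m$.
\begin{enumerate}
\item Choose $k\in\{\ell,\ldots,2\ell-1\}$ that minimizes $\max\{\Delta_f(k),\Delta_g(m-k)\}$, and let $p$ be the minimum.
\item Give $k_1=k$ items to buyer $1$. Give $k_2,\ldots,k_n$ items to the other buyers, according to a division that attains $g(m-k)$.
\item Set every high price to $p$ and every low price to $0$.
\end{enumerate}
\end{alg}

Denote the output by $(\allocs,\highprices,\mathbf{0})$, so that $SW(\allocs)=f(k)+g(m-k)$.
Lemma~\ref{lem:eq} shows that it is an equilibrium, and Lemma~\ref{lem:price} bounds its price.

\begin{lemma}\label{lem:eq}
The output is a 2PE, and $OPT\le SW(\allocs)+p\cdot\max\{k,m-k\}$.
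\end{lemma}

\begin{proof}
By the choice of $p$, for every $d\ge0$,
\begin{equation}\label{eq:stable}
f(k+d)\le f(k)+pd\qquad\text{and}\qquad g(m-k+d)\le g(m-k)+pd .
\end{equation}
It follows that $v_i(k_i+d)\le v_i(k_i)+pd$ for every buyer $i$.
For $i=1$ this is the first inequality.
For $i\ge2$ it follows from the second, because handing $d$ extra items to buyer $i$ shows that $g(m-k+d)\ge g(m-k)+v_i(k_i+d)-v_i(k_i)$.
Given a bundle $T$, take $d=|T\setminus S_i|$.
Then $v_i(|T|)\le v_i(k_i+d)\le v_i(k_i)+pd$, which is \eqref{eq:2pe}.

Next, $OPT=f(t)+g(m-t)$ for some $0\le t\le m$.
In passing from the split $(k,m-k)$ to $(t,m-t)$, one side gains $|t-k|\le\max\{k,m-k\}$ items and the other side loses them.
By \eqref{eq:stable} and monotonicity, the welfare grows by at most $p\,|t-k|$.
\end{proof}

\begin{lemma}\label{lem:price}
If $m-k\ge\ell$, then $\ell p\le SW(\allocs)$.
\end{lemma}

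\begin{proof}
By the minimality of $p$, each of the $\ell$ integers $t\in\{\ell,\ldots,2\ell-1\}$ satisfies $\Delta_f(t)\ge p$ or $\Delta_g(m-t)\ge p$.
Say that $N_f$ of them satisfy the first inequality and $N_g$ satisfy the second.
Both $t$ and $m-t$ range over $\ell$ consecutive non-negative integers, so Lemma~\ref{lem:count} and monotonicity give
\[
\ell p\;\le\; N_f\,p+N_g\,p\;\le\; f(\ell)+g(\ell)\;\le\; f(k)+g(m-k)\;=\;SW(\allocs).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m=1$, give the item to a buyer who values it most, and use her value as the high price.
Otherwise, run Algorithm~\ref{alg:split} with $\ell=\lfloor(m+1)/3\rfloor\ge1$, for which $3\ell-1\le m\le 3\ell+1\le4\ell$.
Since $k\le2\ell-1$, we have $m-k\ge\ell$, and Lemma~\ref{lem:price} gives $\ell p\le SW(\allocs)$.
The high prices therefore sum to $mp\le4\ell p\le4\,SW(\allocs)$.
Finally, $\max\{k,m-k\}\le m-\ell\le3\ell$, so by Lemma~\ref{lem:eq} the output is a 2PE with $OPT\le4\,SW(\allocs)$.
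\end{proof}

\subsection{A Sharper Bound}

The constant above exceeds $3$ only because $m/3$ may be rounded down.
We can round up instead, provided that buyer $1$ is chosen suitably.

\begin{theorem}\label{thm:three}
Theorem~\ref{thm:main} holds with discrepancy at most $3$ and $SW(\allocs)\ge OPT/3$.
\end{theorem}

\begin{proof}
Again let $n\ge2$.
Number the buyers so that $v_1(1)=\max_i v_i(1)$, which gives $g(1)\le f(1)$.
Run Algorithm~\ref{alg:split} with $\ell=\lceil m/3\rceil$, for which $2\ell-1\le3\ell-2\le m\le3\ell$.
Since $m\le3\ell$ and $\max\{k,m-k\}\le2\ell$, by Lemma~\ref{lem:eq} it suffices to show that $\ell p\le SW(\allocs)$.
Lemma~\ref{lem:price} does so unless $k=2\ell-1$ and $m-k=\ell-1$.

In this remaining case, define $N_f$ and $N_g$ as before, but over the $\ell-1$ integers $t\in\{\ell,\ldots,2\ell-2\}$.
Then $N_f+N_g\ge\ell-1$, and $N_g\,p\le g(\ell-1)$ by Lemma~\ref{lem:count}.
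A subadditive valuation $v$ satisfies $v(t+d)-v(t)\le d\,v(1)$, so none of its slopes exceeds $v(1)$.
Hence $p\le\max\{f(1),g(1)\}=f(1)\le\Delta_f(0)$.
Counting $t=0$ as well, Lemma~\ref{lem:count} on $\{0,\ldots,2\ell-2\}$ gives $(N_f+1)\,p\le f(2\ell-1)$.
Adding the two bounds, we get $\ell p\le f(2\ell-1)+g(\ell-1)=SW(\allocs)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{FSW22}
Michal Feldman, Galia Shabtai, and Aner Wolfenfeld.
Two-price equilibrium.
In \emph{Proceedings of the 36th AAAI Conference on Artificial Intelligence}, 2022.
Statement numbers refer to the full version, arXiv:2112.08215.

\bibitem{G65}
Adriano M. Garsia.
A simple proof of E.~Hopf's maximal ergodic theorem.
\emph{Journal of Mathematics and Mechanics}, 14:381--382, 1965.

\bibitem{LLN06}
Benny Lehmann, Daniel Lehmann, and Noam Nisan.
Combinatorial auctions with decreasing marginal utilities.
\emph{Games and Economic Behavior}, 55(2):270--296, 2006.

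\bibitem{R32}
Fr\'ed\'eric Riesz.
Sur un th\'eor\`eme de maximum de MM.~Hardy et Littlewood.
\emph{Journal of the London Mathematical Society}, 7:10--13, 1932.

\end{thebibliography}

\end{document}
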